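# An elementary proof of the Koike–Takakura rigidity theorem for pseudoconvex neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koike and Takakura proved that a compact section with unitary flat normal bundle in a family of Riemann surfaces has a fundamental system of locally pseudoconvex neighborhoods if and only if it has a holomorphic tubular neighborhood. Their proof rests on the Ohsawa–Takegoshi extension theorem with optimal constant. We give a short proof that uses only the maximum principle and the equilibrium measure of a plane compact set.

## 1. Introduction

Let $p\colon X\to Z$ be a holomorphic surjective submersion with one-dimensional fibers onto a connected compact complex manifold. Let $s$ be a holomorphic section and put $Y=s(Z)$. Assume that the normal bundle $N=N_{Y/X}$ is unitary flat, and fix a flat metric $\|\cdot\|$ on it. We regard $N$ as a bundle over $Z$.

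A *holomorphic tubular neighborhood* of $Y$ is an open neighborhood with a biholomorphism onto a neighborhood of the zero section of $N$ that sends each $s(z)$ to $0\in N_z$.

**Theorem** (Koike–Takakura [KT, Theorems 1.1 and 1.2]). *The following are equivalent.*

- (i) *$Y$ has a fundamental system of locally pseudoconvex neighborhoods.*
- (ii) *$Y$ has a fundamental system of locally pseudoconvex neighborhoods whose fibers over $Z$ are connected and simply connected.*
- (iii) *$Y$ has a holomorphic tubular neighborhood.*

*Moreover, every sufficiently small neighborhood as in* (ii) *is biholomorphic to the unit disc bundle of a flat metric on $N$, by a fiber-preserving map that sends $Y$ to the zero section.*

As shown in [KT], it follows that Ueda's example [U, §5.4] has no fundamental system of locally pseudoconvex neighborhoods.

**Previous work.** The only earlier proof I know is that of [KT]. It uses the optimal $L^2$ extension theorem of Błocki [Bl] and Guan–Zhou [GZ] to prove that the fiberwise Bergman kernel is log-plurisubharmonic, and then analyzes the case of equality. The optimal constant is essential to that argument.

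**What is new.** We prove the full theorem without $L^2$ estimates, extension theorems, Bergman kernels or the solution of the Levi problem. No regularity of the boundary is needed.

The coordinate $\zeta=1/w$ turns the complement of each fiber of a neighborhood into a plane compact set. The logarithm of its capacity is plurisubharmonic on $Z$, hence constant. The new step, Proposition 3(b), deduces from this by one decreasing limit that the fiberwise Green function is pluriharmonic. Its exponential then gives the tubular neighborhood.

**Credits.** Lemmas 1 and 2 and Proposition 3(a) are classical, and we include their proofs so that no difficulty is left in a citation. Lemma 1 is the weighted Fekete–Szegő theorem [ST, §III.1]. Lemma 2 and its application to capacity go back to Yamaguchi [Y] and Słodkowski [S1, S2]. The limit in Proposition 3(b) expresses the familiar principle that the derivative of the extremal energy with respect to the weight is the equilibrium measure; see for example [BB]. Related equality cases have been studied for holomorphic motions by Pouliasis [P] and Zakeri [Za]. The overall plan of making a fiberwise conformal invariant constant and then gluing canonical fiber coordinates is that of [KT].

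## 2. Classical tools

We write psh for plurisubharmonic and allow the constant $-\infty$. Decreasing limits of psh functions are psh. We also use the following elementary fact.

> **(D)** If upper semicontinuous functions on a compact space decrease to $u$, then their maxima decrease to $\max u$.

A locally pseudoconvex open set $W$ has psh exhaustion functions locally along its boundary. We need only this consequence:

> **(∗)** Every boundary point $a$ of $W$ has a neighborhood $V$ and a psh function $\rho$ on $V\cap W$ such that $\rho(x)\to+\infty$ as $x\to a$.

Property (∗) passes to preimages under holomorphic maps, by composing $\rho$ with the map.

### Equilibrium measures

Let $L\subset\mathbb C$ be compact with nonempty interior. Let $\mathcal P(L)$ be the weak-$*$ compact space of probability measures on $L$. We use these textbook facts [R, §§3.3, 3.7, 4.4].

The energy
$$I(\mu)=\iint\log|\zeta-\eta|\,d\mu(\zeta)\,d\mu(\eta)$$
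is upper semicontinuous on $\mathcal P(L)$. It has a unique maximizer $\mu_L$, and $\lambda(L):=I(\mu_L)$, the logarithm of the capacity of $L$, is finite. The function
$$\zeta\longmapsto\int\log|\zeta-\eta|\,d\mu_L(\eta)-\lambda(L)\tag{1}$$
is the Green function, with pole at $\infty$, of the component of $\widehat{\mathbb C}\setminus L$ containing $\infty$. Green functions are conformally invariant.

For a continuous function $f\colon L\to\mathbb R$, put
$$E(L,f)=\max_{\mu\in\mathcal P(L)}\Big(I(\mu)+\int f\,d\mu\Big).$$

**Lemma 1.** *As $m\to\infty$, the numbers*
$$d_m=\max_{\zeta_1,\dots,\zeta_m\in L}\ \frac1{m(m-1)}\sum_{i\ne j}\big(\log|\zeta_i-\zeta_j|+f(\zeta_i)\big)$$
*decrease to $E(L,f)$.*

*Proof.* The average above for $m+1$ points is the mean of the averages obtained by omitting one point, so $d_{m+1}\le d_m$. Integrating the average against $\mu^{\otimes m}$ gives $d_m\ge E(L,f)$.

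Let $\sigma_m$ be the normalized counting measure of a maximizing $m$-tuple, and let $\sigma$ be the limit of a subsequence. For the continuous kernel $k_A(\zeta,\eta)=\max\{\log|\zeta-\eta|+f(\zeta),-A\}$, adding the diagonal terms gives
$$d_m\le\iint k_A\,d\sigma_m\,d\sigma_m+\frac2m\max|k_A|.$$
Let $m\to\infty$ along the subsequence, and then let $A\to\infty$. We obtain $\lim d_m\le I(\sigma)+\int f\,d\sigma\le E(L,f)$. ∎

### The maximum principle

Let $T\subset\mathbb C^d$ be open. A *pseudoconcave family* over $T$ is a closed subset $K$ of $T\times\mathbb C$ whose fibers $K_t$ are nonempty and uniformly bounded, and whose complement satisfies (∗) in $T\times\mathbb C$. Its pullback under a holomorphic map $T'\to T$ is again a pseudoconcave family. The projection $K\to T$ is proper, so $\{t:K_t\subset D\}$ is open for every open $D\subset\mathbb C$.

**Lemma 2.** *Let $K\subset T\times D$ be a pseudoconcave family, where $D\subset\mathbb C$ is open. If $u$ is psh on $T\times D^m$, then $M(t)=\max_{K_t^m}u(t,\cdot)$ is psh on $T$.*

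*Proof.* We may maximize over one variable at a time, treating the others as parameters, so assume $m=1$. By properness, $M$ is upper semicontinuous. Restricting to a complex line, we may assume $T\subset\mathbb C$.

Suppose $M$ is not subharmonic. Then there are a disc $\Delta\Subset T$ and a polynomial $q(t)$ such that $M\le\operatorname{Re}q$ on $\partial\Delta$ but not on $\Delta$. Smooth the psh function $\max\{u-\operatorname{Re}q,0\}$ by convolution and add a small positive multiple of $|x|^2$, where $x=(t,\zeta)$. By (D), we obtain a smooth strictly psh function $v$ near $K\cap(\overline\Delta\times\mathbb C)$ whose maximum on this compact set is attained at a point $a$ lying over the open disc $\Delta$.

Taylor's formula gives a holomorphic polynomial $P$ with $P(a)=0$ such that, for every small ball $B$ centered at $a$,
$$v(x)>v(a)+\operatorname{Re}P(x)\qquad(x\in\overline B\setminus\{a\}).$$
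We may take $P$ nonconstant, adding a cubic term if necessary. By the choice of $a$, we have $\operatorname{Re}P<0$ on $(K\cap\overline B)\setminus\{a\}$.

Since $P$ is an open map, there are points $x_l\to a$ with $\operatorname{Re}P(x_l)>0$. So $a$ is a boundary point of the complement of $K$. Take $V$ and $\rho$ as in (∗), and shrink $B$ so that $\overline B\subset V$. The curves $\{x\in\overline B:P(x)=P(x_l)\}$ avoid $K$. Their boundaries lie in the fixed compact set $S=\partial B\cap\{\operatorname{Re}P\ge0\}$, which also avoids $K$. The maximum principle on these curves gives $\rho(x_l)\le\max_S\rho<\infty$ for large $l$. This contradicts (∗). ∎

## 3. Families of constant capacity

**Proposition 3.** *Let $K$ be a pseudoconcave family over $T$ whose fibers have nonempty interior. Write $\lambda(t)=\lambda(K_t)$ and $\mu_t=\mu_{K_t}$.*

(a) *The function $\lambda$ is psh.*

(b) *If $\lambda$ is constant, then*
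$$h(t,w)=\int\log|1-w\zeta|\,d\mu_t(\zeta)$$
*is pluriharmonic on $\{(t,w)\in T\times\mathbb C:1/w\notin K_t\}$, where $1/0=\infty$.*

*Proof.* Suppose that $K\subset T\times D$ with $D$ open, and that $f$ is pluriharmonic on $T\times D$. Write $f_t=f(t,\cdot)$. The average in Lemma 1, formed with $f_t$, is psh in $(t,\zeta_1,\dots,\zeta_m)$. By Lemmas 1 and 2, $t\mapsto E(K_t,f_t)$ is a decreasing limit of psh functions, hence psh. Taking $f=0$ proves (a).

Now let $\lambda$ be constant. Then for each $\varepsilon>0$ the function
$$t\longmapsto\frac{E(K_t,\varepsilon f_t)-\lambda}{\varepsilon}
=\max_{\mu\in\mathcal P(K_t)}\left[\int f_t\,d\mu-\frac{\lambda-I(\mu)}{\varepsilon}\right]\tag{2}$$
is psh. We have $\lambda-I(\mu)\ge0$, with equality only for $\mu=\mu_t$. So the bracket equals $\int f_t\,d\mu_t$ at $\mu=\mu_t$, and at every other $\mu$ it decreases to $-\infty$ as $\varepsilon\downarrow0$. By (D), the functions (2) decrease to $\int f_t\,d\mu_t$, which is therefore psh. The same holds for $-f$. Hence $t\mapsto\int f_t\,d\mu_t$ is pluriharmonic.

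Finally, suppose $1/w_0\notin K_{t_0}$. Choose open neighborhoods $D$ of $K_{t_0}$ and $T'$ of $(t_0,w_0)$ such that $K_t\subset D$ and $1-w\zeta\ne0$ for all $(t,w)\in T'$ and $\zeta\in D$. Apply the preceding paragraph to the pullback of $K$ to $T'$, with $f=\log|1-w\zeta|$. ∎

## 4. Proof of the theorem

Clearly (ii) implies (i). Also (iii) implies (i), since the preimages of the disc bundles $\{v\in N:\|v\|<\varepsilon\}$, for small $\varepsilon$, form a fundamental system of locally pseudoconvex neighborhoods. If the tubular map is fiber-preserving, these neighborhoods satisfy (ii). It remains to construct a fiber-preserving tubular map from (i), and to prove the last assertion.

**Step 1: coordinates.** Cover $Y$ by finitely many charts
$$(p,w_j)\colon V_j\xrightarrow{\ \sim\ }U_j'\times\{|w|<2r_j\},\qquad Y\cap V_j=\{w_j=0\},$$
such that $\partial/\partial w_j$ induces a frame $e_j$ of $N$ of norm one. This is possible by flatness: multiply any local defining function of $Y$ by a suitable holomorphic function on the base. Choose open sets $U_j\Subset U_j'$ that still cover $Z$.

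The closed sets $p^{-1}(\overline{U_j})\setminus\{x\in V_j:|w_j(x)|<r_j\}$ avoid $Y$. Let $\Omega$ be any locally pseudoconvex open neighborhood of $Y$ small enough to avoid them too. We regard $\Omega_j=\Omega\cap p^{-1}(U_j)$ as an open subset of $U_j\times\{|w|<r_j\}$. Its boundary in $U_j\times\widehat{\mathbb C}$ lies inside the chart, so it satisfies (∗) there. Put
$$K^j=\{(z,\zeta)\in U_j\times\mathbb C:(z,1/\zeta)\notin\Omega_j\}.$$
The fibers of $K^j$ contain the disc $|\zeta|\le1/r_j$. They are uniformly bounded because $\Omega$ is a neighborhood of the compact set $s(\overline{U_j})$. Thus $K^j$ is a pseudoconcave family as in Proposition 3. Let $\lambda_j$ and $h_j$ be the associated functions.

**Step 2: the capacity is constant.** Let $g_z$ be the Green function, with pole at $s(z)$, of the component of $\Omega\cap p^{-1}(z)$ containing $s(z)$. It does not depend on the chart. By (1),
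$$g_z=-\log|w_j|+h_j(z,w_j)-\lambda_j(z),\qquad h_j(z,0)=0.\tag{3}$$
For $z\in U_j\cap U_k$ we have $|w_j/w_k|\to1$ at $s(z)$, because $\|e_j\|=\|e_k\|=1$. So (3) gives $\lambda_j(z)=\lambda_k(z)$.

By Proposition 3(a), the $\lambda_j$ define a psh function on the compact connected manifold $Z$. It is therefore a constant $\lambda$. By Proposition 3(b), $h_j$ is pluriharmonic on $\Omega_j$. In particular, $\partial h_j/\partial w$ is holomorphic.

**Step 3: the tubular map.** Let $\Omega'\subset\Omega$ be an open neighborhood of $Y$, not necessarily pseudoconvex, whose fibers are connected and simply connected. For example, fix a Hermitian metric on $X$ and take in each fiber the geodesic disc of a small fixed radius about $s(z)$. On $\Omega'\cap p^{-1}(U_j)$ define
$$H_j(z,w)=2\int_0^w\frac{\partial h_j}{\partial w}(z,\tau)\,d\tau,\qquad
\Phi_j(z,w)=w\,e^{-H_j(z,w)}\,e_j(z)\in N_z,$$
where the integral is taken within the fiber of $\Omega'$. These maps are holomorphic, since near any $(z_0,w_0)$ we may integrate along a fixed path from $0$ to $w_0$ followed by a segment. Also $\operatorname{Re}H_j=h_j$, so (3) gives
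$$\|\Phi_j\|=e^{-\lambda-g_z}\quad\text{on the fiber of }\Omega'\text{ over }z.\tag{4}$$

On a common fiber, $\Phi_j$ and $\Phi_k$ have the same norm, so they differ by a constant factor. Their derivatives at $s(z)$ both equal the natural isomorphism $T_{s(z)}p^{-1}(z)\to N_z$, so this factor is $1$. Hence the $\Phi_j$ define a fiber-preserving holomorphic map $\Phi\colon\Omega'\to N$.

The map $\Phi$ sends $s(z)$ to $0\in N_z$ and has invertible differential along $Y$. Since it is injective on the compact set $Y$, it maps a neighborhood of $Y$ biholomorphically onto a neighborhood of the zero section. This proves that (i) implies (ii) and (iii).

Finally, suppose that the fibers of $\Omega$ are themselves connected and simply connected, and take $\Omega'=\Omega$. Then $g_z=-\log|\varphi_z|$, where $\varphi_z$ is a Riemann map of the fiber onto the unit disc with $\varphi_z(s(z))=0$. By (4), the restriction of $\Phi$ to the fiber is $\varphi_z$ times a vector of norm $e^{-\lambda}$. Thus $\Phi$ is a holomorphic bijection, and hence a biholomorphism, from $\Omega$ onto the unit disc bundle of the flat metric $e^{\lambda}\|\cdot\|$. ∎
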